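\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hecke}{\mathcal{H}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the acyclicity theorem\\
for quantised Borel-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donkin, Santana and Yudin proved that a rank-one module of dominant weight for
a quantised Borel-Schur algebra is acyclic for induction to the quantised Schur
algebra. We give a short proof which works directly over any commutative ring
and does not use Kempf's vanishing theorem. It consists in setting the entries
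below the diagonal of a quantum matrix equal to zero, one at a time. The
resolutions of Weyl modules and the exactness of the Boltje-Maisch complexes
follow.
\end{abstract}

\section{Introduction}

Woodcock \cite{Woo94} showed that, over an infinite field, the one-dimensional
modules of dominant weight for a Borel-Schur algebra are acyclic for induction
to the Schur algebra. Santana and Yudin \cite{SY12} extended this to
commutative rings, and deduced the exactness of the complexes of Boltje and
Hartmann \cite{BH11}. The quantum case was treated by Donkin, Santana and Yudin
in \cite{DSY14}. Our purpose is to give a simpler proof of their theorem.

Let $R$ be a commutative ring and $q$ a unit of $R$. Let $S(n,r)$ be the
quantised Schur algebra over $R$ and $S^+(n,r)$ its positive Borel-Schur
subalgebra. A partition $\lambda$ of $r$ with at most $n$ parts determines an
$S^+(n,r)$-module $R_\lambda$ of rank one. The theorem in question,
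\cite[Theorem~8.4]{DSY14}, asserts that
\[
 \Tor_i^{S^+(n,r)}\bigl(S(n,r),R_\lambda\bigr)=0\qquad\text{for all } i>0.
\]
It is Theorem~\ref{main} below. It implies that the normalised bar resolution
of $R_\lambda$ induces to a projective resolution of the Weyl module, and hence
that the complexes of Hecke algebra modules defined by Boltje and Maisch
\cite{BM12} are exact for partitions.

The proof in \cite{DSY14} starts from Kempf's vanishing theorem for quantum
$GL_n$ over a field \cite{Don96}. To transfer it to the Schur algebra one
compares derived induction for polynomial modules and for all modules. This
takes a bound on cohomological degrees, a commutation theorem for
one-dimensional modules and Koszul resolutions. Spectral sequences then lead
from fields to Noetherian rings, and a limit argument to all rings. Dai, Li and
Liu \cite{DLL13} approach the acyclicity theorem and the Boltje-Maisch complexes
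through quantised enveloping algebras. Proofs of vanishing theorems of this kind
by means of global bases are given in \cite{Woo97} and \cite{RH03}.

Our proof of Theorem~\ref{main} quotes only two facts, namely that the quantum
polynomial algebra $A$ is a bialgebra and that it has a basis of ordered
monomials. Beyond these it needs only elementary properties of $\Tor$. The
Borel-Schur algebras are dual to the homogeneous components of the quotient $B$
of $A$ by the generators below the diagonal. We pass from $A$ to $B$ by killing
these generators one at a time. When a generator in column $m$ is killed, the
kernel is a copy of the algebra in which it is killed, twisted by a rank-one
comodule (Lemma~\ref{corner}). If $\lambda_m>\lambda_{m+1}$, this twist has the
effect of removing a box from $\lambda$ (Proposition~\ref{shift}), and induction
on $r$ applies. If $\lambda_m=\lambda_{m+1}$, the kernel has no $\Tor$ at all
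(Proposition~\ref{wall}). We see this by interchanging two adjacent rows of the
matrix repeatedly.

Several ingredients have antecedents. Descending through a chain of divisors is
in the spirit of Kempf's original argument with Schubert varieties
\cite{Kem76}. Proposition~\ref{wall} is a polynomial form of the familiar
vanishing for minimal parabolic subgroups, as in \cite{Dem76} and
\cite[Lemma~3.1]{Don96}. Lemma~\ref{diagonal} and the idea of its proof come
from \cite[Lemma~5.1]{DSY14}, where they serve a different purpose.
Proposition~\ref{shift} follows from it by a standard change of rings argument;
compare \cite{APT92} and, for Borel-Schur algebras, \cite{SY08}. Functions on
staircase matrices are studied as Borel modules, in the classical case, in
\cite{FKM24}. None of these results is assumed here. What we contribute is the
proof of Proposition~\ref{wall} and the induction in Theorem~\ref{main}.

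Section~2 introduces the quotients of $A$ that we need, and Section~3 expresses
the $\Tor$ groups as functors on $B$-comodules. The two propositions on twisting
are proved in Section~4 and the acyclicity theorem in Section~5. In Section~6 we
derive the resolutions of Weyl and co-Specht modules, following \cite{SY12} and
\cite{DSY14}.

\section{The quantum polynomial algebra and its staircase quotients}

Throughout, $R$ is a commutative ring, $q\in R$ is a unit and $n\ge1$. Unadorned
tensor products and duals are over $R$. We write $\Lambda(n)$ for the set of
$n$-tuples of non-negative integers and $e_1,\dots,e_n$ for the unit vectors.
The tuples with sum $r$ form the set $\Lambda(n,r)$, and the weakly decreasing
ones among them form $\Lambda^+(n,r)$.

Each coalgebra $C$ that we consider is a direct sum of subcoalgebras $C(r)$,
$r\ge0$, which are free of finite rank. By a \emph{$C$-comodule} we always mean
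a direct sum $M=\bigoplus_{r\ge0}M(r)$ in which $M(r)$ is a right
$C(r)$-comodule, finitely generated and projective over $R$. Structure maps are
denoted by $\rho$. A short exact sequence of such comodules splits over $R$, so
it stays exact when it is tensored or dualised. For a graded bialgebra, tensor
products of comodules carry the usual structure map
$v\otimes w\mapsto\sum v_{(0)}\otimes w_{(0)}\otimes v_{(1)}w_{(1)}$.

Let $A$ be the $R$-algebra of Dipper and Donkin \cite{DD91}. It has generators
$c_{ij}$, $1\le i,j\le n$, of degree one, and relations\footnote{In the arXiv
version of \cite{DSY14}, whose numbering we follow, the last term of \eqref{r3}
is printed with the opposite sign. The sign given here is forced by
$\delta(c_{11}c_{12})=\delta(c_{12}c_{11})$.}
\begin{align}
 c_{ik}c_{il}&=c_{il}c_{ik}, \label{r1}\\
 c_{jk}c_{il}&=q\,c_{il}c_{jk} &&(i<j,\ k\le l), \label{r2}\\
 c_{jl}c_{ik}&=c_{ik}c_{jl}+(q-1)c_{il}c_{jk} &&(i<j,\ k<l). \label{r3}
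\end{align}
By \cite[Theorems~1.1.8 and~1.4.2]{DD91}, the \emph{ordered monomials}
\[
 c^a=c_{11}^{a_{11}}c_{12}^{a_{12}}\cdots c_{1n}^{a_{1n}}
     c_{21}^{a_{21}}\cdots c_{nn}^{a_{nn}},\qquad a_{ij}\ge0,
\]
are an $R$-basis of $A$, and $A$ is a bialgebra with
$\delta(c_{ij})=\sum_kc_{ik}\otimes c_{kj}$ and
$\varepsilon(c_{ij})=\delta_{ij}$. The relations are homogeneous for the
\emph{row degree}, in which $c_{ij}$ has degree $e_i$. They are also homogeneous
for the \emph{column degree}, in which it has degree $e_j$.

A \emph{staircase} is a set $\Gamma$ of matrix positions which is closed under
moving down and to the left. Thus $(i,j)\in\Gamma$ implies $(i',j')\in\Gamma$
whenever $i'\ge i$ and $j'\le j$. Let $A_\Gamma$ be the quotient of $A$ by the
ideal generated by the $c_{ij}$ with $(i,j)\in\Gamma$. We keep the notation
$c_{ij}$ for the images of the generators, and write $A_\Gamma[\mu]$ for the
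component of row degree $\mu$. This is zero if $\mu$ has a negative entry. Put
\[
 \Theta=\{(i,j)\mid i>j\},\qquad B=A_\Theta,\qquad
 P_m=A_{\Theta\setminus\{(m+1,m)\}}\quad(1\le m<n).
\]
For $B$ and for $P_m$ the surviving positions form a reflexive and transitive
relation on $\{1,\dots,n\}$. Hence these algebras are quotient bialgebras of
$A$. We regard $P_m$-comodules as $B$-comodules by means of the quotient map
$P_m\to B$.

For any staircase $\Gamma$, the comultiplication induces an algebra map
\begin{equation}\label{coaction}
 \rho\colon A_\Gamma\to A_\Gamma\otimes B,\qquad
 \rho(c_{ij})=\sum_{k\le j}c_{ik}\otimes c_{kj},
\end{equation}
since the sum vanishes when $(i,j)\in\Gamma$. So $A_\Gamma$ is a $B$-comodule,
and it is the direct sum of its subcomodules $A_\Gamma[\mu]$. If $B$ is replaced
by $P_m$, the only change in the formula is an extra term
$c_{i,m+1}\otimes c_{m+1,m}$ when $j=m$. Therefore the $B$-comodule $A_\Gamma$
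comes from a $P_m$-comodule provided that
\begin{equation}\label{parabolic}
 (i,m)\in\Gamma\ \Longrightarrow\ (i,m+1)\in\Gamma\qquad\text{for all } i.
\end{equation}

The elements $x_i=c_{ii}$ of $B$ are group-like, and they commute by \eqref{r3}.
In particular $Rx_m$ is a $B$-comodule of rank one and degree one. The
\emph{twist} of a $B$-comodule $M$ is $M\tw m=M\otimes Rx_m$.

\begin{lemma}\label{corner}
Let $\Gamma$ be a staircase.

(i) The ordered monomials in the $c_{ij}$ with $(i,j)\notin\Gamma$ are an
$R$-basis of $A_\Gamma$.

(ii) Suppose that $(p,m)\notin\Gamma$ and that $\Gamma'=\Gamma\cup\{(p,m)\}$ is
a staircase. Then $f\otimes x_m\mapsto fc_{pm}$ defines an exact sequence of
$B$-comodules
\[
 0\to A_\Gamma\tw m\to A_\Gamma\to A_{\Gamma'}\to0.
\]
\end{lemma}

\begin{proof}
Part (i) holds for the empty staircase. Removing from a non-empty staircase a
position $(i,j)$ with $j-i$ maximal leaves a staircase. So it suffices to assume
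(i) for $\Gamma$, and to prove (ii) together with (i) for $\Gamma'$.

Put $c=c_{pm}$. If $(p,m)$ is one of the positions $(i,k)$, $(j,l)$ in
\eqref{r3}, then $(j,k)\in\Gamma$ and the last term of \eqref{r3} is zero in
$A_\Gamma$. Thus $c$ commutes with every generator of $A_\Gamma$ up to a power
of $q$. It follows that $A_\Gamma c$ is the kernel of $A_\Gamma\to A_{\Gamma'}$.
It also follows that, up to units, right multiplication by $c$ maps the basis
monomials bijectively onto those which involve $c$. This gives exactness, and
(i) for $\Gamma'$. Finally $(p,k)\in\Gamma$ for $k<m$, so
$\rho(c)=c\otimes x_m$. As $\rho$ is multiplicative, the first map is a comodule
map.
\end{proof}

Let $X_i$ be the subalgebra of $A_\Gamma$ generated by $c_{i1},\dots,c_{in}$. We
call it the $i$th \emph{row algebra}. It is a commutative polynomial algebra on
the surviving generators of row $i$, and it is a $B$-subcomodule. By
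Lemma~\ref{corner}(i), multiplication is an isomorphism of $B$-comodules
\begin{equation}\label{rows}
 X_1\otimes\cdots\otimes X_n\cong A_\Gamma,
\end{equation}
which takes $X_1(\mu_1)\otimes\cdots\otimes X_n(\mu_n)$ onto $A_\Gamma[\mu]$.

\begin{lemma}\label{swap}
Let $\mu'$ be obtained from $\mu\in\Lambda(n)$ by interchanging $\mu_m$ and
$\mu_{m+1}$. Then $P_m[\mu]\cong P_m[\mu']$ as $B$-comodules.
\end{lemma}

\begin{proof}
Let $X_i$ be the row algebras of $P_m$. Since $q$ is a unit, \eqref{r2} and
\eqref{r3} give $X_m(1)X_{m+1}(1)=X_{m+1}(1)X_m(1)$. Hence
$X_m(a)X_{m+1}(b)=X_{m+1}(b)X_m(a)$ for all $a,b\ge0$. So multiplication, with
these two factors in reverse order, is still a surjective comodule map
\[
 X_1(\mu_1)\otimes\cdots\otimes X_{m+1}(\mu_{m+1})\otimes X_m(\mu_m)
 \otimes\cdots\otimes X_n(\mu_n)\to P_m[\mu].
\]
The two sides are free of the same finite rank, so the map is bijective. In rows
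$m$ and $m+1$ of $P_m$ the same columns survive, and by \eqref{coaction} the
algebra isomorphism $X_m\to X_{m+1}$, $c_{mj}\mapsto c_{m+1,j}$, is a comodule
map. By \eqref{rows}, the left-hand side is therefore isomorphic to $P_m[\mu']$.
\end{proof}

\section{Comodules and modules for the Borel-Schur algebra}

The \emph{quantised Schur algebra} is $S(n,r)=A(r)^*$, and the positive
\emph{Borel-Schur algebra} is its subalgebra $S^+(n,r)=B(r)^*$. For
$\lambda\in\Lambda(n,r)$, let $R_\lambda$ be the left $S^+(n,r)$-module $R$ on
which $\xi$ acts by the scalar $\xi(x_1^{\lambda_1}\cdots x_n^{\lambda_n})$. In
view of the monomial bases, all these objects arise by base change from
$\Z=\mathbb Z[t,t^{-1}]$ along $t\mapsto q$. So they agree with those of
\cite[Section~8]{DSY14}.

If $M$ is a $B$-comodule, then $S^+(n,r)$ acts on $M(r)$ on the left by
$\xi v=(\id\otimes\xi)\rho(v)$, and hence on $M(r)^*$ on the right. For $M=A$
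and $M=B$ we get $S(n,r)$ and $S^+(n,r)$, with the action by right
multiplication. For $\lambda\in\Lambda(n,r)$ define
\[
 H_i^\lambda(M)=\Tor_i^{S^+(n,r)}\bigl(M(r)^*,R_\lambda\bigr),
\]
and put $H^\lambda_{-1}=0$. An exact sequence $0\to M'\to M\to M''\to0$ gives a
long exact sequence
\[
 \cdots\to H_i^\lambda(M'')\to H_i^\lambda(M)\to H_i^\lambda(M')
 \to H_{i-1}^\lambda(M'')\to\cdots.
\]
We call $M$ \emph{$\lambda$-null} if $H_i^\lambda(M)=0$ for all $i\ge0$.

For $\mu\in\Lambda(n,r)$, let $\xi_\mu\in S^+(n,r)$ be equal to $\varepsilon$ on
$B[\mu]$ and to zero on the other components. Since
$\delta(B[\nu])\subseteq B[\nu]\otimes B$ for all $\nu$, left multiplication by
$\xi_\mu$ is the projection of $B(r)^*$ onto $B[\mu]^*$. Thus the $\xi_\mu$ are
orthogonal idempotents with sum $1$, and $B[\mu]^*=\xi_\mu S^+(n,r)$ is
projective. Moreover $\xi_\mu R_\lambda=0$ for $\mu\ne\lambda$. Components of
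degree other than $r$ contribute nothing to $H_i^\lambda$, so
\begin{equation}\label{regular}
 H_i^\lambda(B)=0\ \text{ for } i>0,\qquad
 B[\mu]\ \text{is $\lambda$-null for all }\mu\in\Lambda(n)\setminus\{\lambda\}.
\end{equation}

We shall use dimension shifting in the following form.

\begin{lemma}\label{reduce}
Let $C\to B$ be a degree-preserving coalgebra map, and let $Y$ and $Y'$ be
$B$-comodules. If $Y\otimes C\otimes Y'$ is $\lambda$-null, then so is
$Y\otimes M\otimes Y'$ for every $C$-comodule $M$.
\end{lemma}

\begin{proof}
We show that $H_i^\lambda(Y\otimes M\otimes Y')=0$ for all $M$ by induction on
$i\ge-1$. We may suppose that $M=M(s)$ for some $s$. Let $I=M\otimes C(s)$, with
structure map $\id\otimes\delta$. As $M$ is finitely generated and projective
over $R$, the comodule $I$ is a direct summand of a finite direct sum of copies
of $C$. So $Y\otimes I\otimes Y'$ is $\lambda$-null. The comodule map
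$\rho\colon M\to I$ is split over $R$ by the counit, so its cokernel $Q$ is
again a $C$-comodule in our sense. The long exact sequence now embeds
$H_i^\lambda(Y\otimes M\otimes Y')$ in
$H_{i-1}^\lambda(Y\otimes Q\otimes Y')=0$.
\end{proof}

\section{Twisting by a rank-one comodule}

In this section $\lambda$ is an arbitrary element of $\Lambda(n,r)$. We
determine $H_i^\lambda(M\tw m)$ in two situations.

The set $\Theta\cup\{(m,m)\}$ is a staircase, so Lemma~\ref{corner} gives an
exact sequence
\begin{equation}\label{xm}
 0\to B\tw m\to B\to B/Bx_m\to0,\qquad B/Bx_m=A_{\Theta\cup\{(m,m)\}}.
\end{equation}

\begin{lemma}\label{diagonal}
If $\lambda_m>0$, then $B/Bx_m$ is $\lambda$-null.
\end{lemma}

\begin{proof}
Let $X_i$ be the row algebras of $B$. Put $Y=X_1\cdots X_{m-1}$ and
$C=X_{m+1}\cdots X_n$, an empty product being $R$. Then $C$ is the sum of the
$B[\mu]$ with $\mu_1=\cdots=\mu_m=0$, so it is the subalgebra generated by the
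$c_{ij}$ with $m<i\le j$. It is a subbialgebra, because
$\delta(c_{ij})=\sum_{i\le k\le j}c_{ik}\otimes c_{kj}$ in $B$. By \eqref{rows}
and \eqref{regular}, the comodule
$Y\otimes C\cong\bigoplus_{\mu_m=0}B[\mu]$ is $\lambda$-null.

Again by \eqref{rows}, we have $B/Bx_m\cong Y\otimes Z$, where $Z$ is the
product of the row algebras of $B/Bx_m$ numbered $m,\dots,n$. In these rows
$c_{ik}=0$ for $k\le m$. So \eqref{coaction} shows that
$\rho(Z)\subseteq Z\otimes C$, that is, $Z$ is a $C$-comodule. Now apply
Lemma~\ref{reduce} with $Y'=R$.
\end{proof}

\begin{proposition}\label{shift}
If $\lambda_m>0$, then $H_i^\lambda(M\tw m)\cong H_i^{\lambda-e_m}(M)$ for every
$B$-comodule $M$ and every $i\ge0$.
\end{proposition}

\begin{proof}
Write $U=S^+(n,r)$ and $U'=S^+(n,r-1)$. Define $\theta\colon U\to U'$ by
$\theta(\xi)(f)=\xi(fx_m)$. This is an algebra map because $x_m$ is group-like,
and it is surjective by \eqref{xm}. By the definitions, the $U$-modules
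$(M\tw m)(r)^*$ and $R_\lambda$ are the $U'$-modules $M(r-1)^*$ and
$R_{\lambda-e_m}$, with $U$ acting through $\theta$. In particular
$U'\otimes_UR_\lambda\cong R_{\lambda-e_m}$. By \eqref{xm},
Lemma~\ref{diagonal} and \eqref{regular},
\[
 \Tor_i^U(U',R_\lambda)=H_i^\lambda(B\tw m)\cong H_i^\lambda(B)=0
 \qquad(i>0).
\]
So if $Q_*$ is a projective resolution of $R_\lambda$ over $U$, then
$U'\otimes_UQ_*$ is a projective resolution of $R_{\lambda-e_m}$ over $U'$. The
result follows on taking homology in
$M(r-1)^*\otimes_UQ_*\cong M(r-1)^*\otimes_{U'}(U'\otimes_UQ_*)$.
\end{proof}

\begin{proposition}\label{wall}
If $1\le m<n$ and $\lambda_m=\lambda_{m+1}$, then $M\tw m$ is $\lambda$-null for
every $P_m$-comodule $M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{reduce}, with $C=P_m$, $Y=R$ and $Y'=Rx_m$, it is enough to show
that each $P_m[\mu]\tw m$ is $\lambda$-null. Fix the entries of $\mu$ outside
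the positions $m$ and $m+1$. Write $P[a,b]$ and $B[a,b]$ for $P_m[\mu]$ and
$B[\mu]$ when $(\mu_m,\mu_{m+1})=(a,b)$. Lemma~\ref{corner}, applied to the
position $(m+1,m)$, gives exact sequences
\[
 0\to P[a,b-1]\tw m\to P[a,b]\to B[a,b]\to0\qquad(a,b\ge0).
\]
If $a\ne b$ then $\mu\ne\lambda$, so $B[a,b]$ is $\lambda$-null. Therefore
\begin{equation}\label{move}
 H_i^\lambda(P[a,b])\cong H_i^\lambda(P[a,b-1]\tw m)\qquad(a\ne b).
\end{equation}
Now let $a\ge b\ge0$. Using Lemma~\ref{swap} and \eqref{move} alternately, we
obtain
\begin{align*}
 H_i^\lambda(P[a,b]\tw m)
 &\cong H_i^\lambda(P[b,a]\tw m)\cong H_i^\lambda(P[b,a+1])\\
 &\cong H_i^\lambda(P[a+1,b])\cong H_i^\lambda(P[a+1,b-1]\tw m).
\end{align*}
After $b+1$ such steps we arrive at $P[a+b+1,-1]=0$. Hence $P[a,b]\tw m$ is
$\lambda$-null for $a\ge b$, and by Lemma~\ref{swap} also for $a<b$.
\end{proof}

\section{Acyclicity of induction to the quantised Schur algebra}

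List the positions below the diagonal row by row, from the bottom row upwards
and from left to right in each row:
\[
 (n,1),\dots,(n,n-1),\quad(n-1,1),\dots,(n-1,n-2),\quad\dots,\quad(2,1).
\]
Let $\Gamma_s$ consist of the first $s$ positions in the list, for
$0\le s\le N=n(n-1)/2$. Each $\Gamma_s$ is a staircase. We put
$A_s=A_{\Gamma_s}$, so that $A_0=A$ and $A_N=B$.

\begin{theorem}\label{main}
For every commutative ring $R$, every unit $q\in R$ and every
$\lambda\in\Lambda^+(n,r)$,
\[
 \Tor_i^{S^+(n,r)}\bigl(S(n,r),R_\lambda\bigr)=0\qquad\text{for all } i>0.
\]
\end{theorem}

\begin{proof}
We prove that $H_i^\lambda(A_s)=0$ for all $\lambda\in\Lambda^+(n,r)$, all $s$
and all $i>0$. The theorem is the case $s=0$. We use induction on $r$ and, for
fixed $r$, descending induction on $s$. The case $r=0$ is clear, since
$S^+(n,0)=R=R_\lambda$. The case $s=N$ is \eqref{regular}.

Let $r>0$ and $s<N$, and write $\Gamma_{s+1}=\Gamma_s\cup\{(p,m)\}$. For $i>0$,
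Lemma~\ref{corner} gives an exact sequence
\[
 H_i^\lambda(A_{s+1})\to H_i^\lambda(A_s)\to H_i^\lambda(A_s\tw m).
\]
The first term is zero by the induction on $s$. It remains to show that the last
term is zero.

If $\lambda_m>\lambda_{m+1}$, then $\lambda-e_m\in\Lambda^+(n,r-1)$. By
Proposition~\ref{shift} the last term is $H_i^{\lambda-e_m}(A_s)$, which is zero
by the induction on $r$.

Otherwise $\lambda_m=\lambda_{m+1}$. If $(j,m)\in\Gamma_s$, then $j>p\ge m+1$,
and so $(j,m+1)\in\Gamma_s$. Thus \eqref{parabolic} holds, and $A_s$ is a
$P_m$-comodule. The last term is zero by Proposition~\ref{wall}.
\end{proof}

\begin{remark}
The proof gives exact sequences
\[
 0\to H_0^\lambda(A_{s+1})\to H_0^\lambda(A_s)\to H_0^\lambda(A_s\tw m)\to0,
\]
whose last term is $H_0^{\lambda-e_m}(A_s)$ if $\lambda_m>\lambda_{m+1}$ and is
zero otherwise. Since $H_0^\lambda(B)\cong R$, the same induction recovers the
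known fact that $S(n,r)\otimes_{S^+(n,r)}R_\lambda$ is free over $R$.
\end{remark}

\section{Resolutions of Weyl modules and co-Specht modules}

For completeness we derive the two applications of Theorem~\ref{main} given in
\cite{DSY14}. The method of this section is that of \cite{SY12} and
\cite{DSY14}. Write $S=S(n,r)$ and $S^+=S^+(n,r)$, and let $\trianglerighteq$ be
the dominance order on $\Lambda(n,r)$.

Let $\{\xi^a\}$ be the basis of $S$ dual to the ordered monomials $c^a$ of degree
$r$. The argument of Section~3, applied to both row and column degrees, shows
that $\xi_\mu S\xi_\nu$ is spanned by the $\xi^a$ for which the matrix $a$ has
row sums $\mu$ and column sums $\nu$. By Lemma~\ref{corner}(i), $S^+$ is spanned
by the $\xi^a$ with $a$ upper triangular. For such a matrix
\[
 \sum_{i\le k}(\mu_i-\nu_i)=\sum_{i\le k<j}a_{ij}\qquad(1\le k\le n).
\]
So $\mu\trianglerighteq\nu$, with equality only if $a$ is diagonal, in which case
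$\xi^a=\xi_\mu$. Hence $S^+$ is the direct sum of the subalgebra
$L=\bigoplus_\mu R\xi_\mu$ and the ideal
$J=\bigoplus_{\mu\triangleright\nu}\xi_\mu S^+\xi_\nu$, and $JR_\lambda=0$.

Whenever a ring $U$ is the direct sum of a subring $L$ and an ideal $J$, each
left $U$-module $V$ has a \emph{normalised bar resolution}. Its term of degree
$k\ge0$ is $U\otimes_LJ^{\otimes_Lk}\otimes_LV$, and its differential is the
alternating sum of the maps which multiply two adjacent factors; see
\cite[Chapter~IX, \S7]{Mac63} or \cite[Section~3]{SY12}. For $U=S^+$ and
$V=R_\lambda$ the terms are $Q_0^\lambda=S^+\xi_\lambda$ and, for $k\ge1$,
\begin{equation}\label{bar}
 Q_k^\lambda=\bigoplus_{\mu^1\triangleright\cdots\triangleright\mu^k
                         \triangleright\lambda}
 S^+\xi_{\mu^1}\otimes\xi_{\mu^1}S^+\xi_{\mu^2}\otimes\cdots\otimes
 \xi_{\mu^k}S^+\xi_\lambda.
\end{equation}
The differential is
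\begin{equation}\label{diff}
 y_0\otimes\cdots\otimes y_k\mapsto
 \sum_{j=0}^{k-1}(-1)^j\,
 y_0\otimes\cdots\otimes y_jy_{j+1}\otimes\cdots\otimes y_k.
\end{equation}
Put $K_*^\lambda=S\otimes_{S^+}Q_*^\lambda$. This complex is given by the same
formulas, with $S$ in place of $S^+$ in the first tensor factor. For
$\lambda\in\Lambda^+(n,r)$, the \emph{Weyl module} is
$W_\lambda=S\otimes_{S^+}R_\lambda$.

\begin{theorem}\label{weyl}
For $\lambda\in\Lambda^+(n,r)$, the complex $K_*^\lambda\to W_\lambda\to0$ is a
finite projective resolution over $S$. Its formation commutes with base change.
\end{theorem}

\begin{proof}
The modules $\xi_\mu S^+\xi_\nu$ are free over $R$, and chains in $\Lambda(n,r)$
have bounded length. So $Q_*^\lambda$ is a finite projective resolution of
$R_\lambda$. Hence $K_*^\lambda$ consists of projective $S$-modules and has
homology $\Tor_*^{S^+}(S,R_\lambda)$, and Theorem~\ref{main} applies. The terms
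and differentials of $K_*^\lambda$ commute with base change, and therefore so
does the cokernel $W_\lambda$ of $K_1^\lambda\to K_0^\lambda$.
\end{proof}

Now let $\lambda$ be a partition of $r$, and take $n\ge r$. Let $\hecke$ be the
Hecke algebra of the symmetric group $\Sigma_r$ over $R$. It has the standard
basis $\{T_w\}$, with $(T_s-q)(T_s+1)=0$ for simple transpositions $s$. For
$\mu\in\Lambda(n,r)$, let $M^\mu$ be the right ideal generated by the sum of the
$T_w$ over the Young subgroup $\Sigma_\mu$. Let $S^\lambda\subseteq M^\lambda$ be
the Specht module of \cite{DJ86}. To each row semistandard tableau $\mathsf T$ of
shape $\mu$ and content $\nu$ corresponds a Dipper-James homomorphism
$\varphi_{\mathsf T}\colon M^\nu\to M^\mu$. Denote by
$\Hom^\wedge_\hecke(M^\nu,M^\mu)$ the span of those $\varphi_{\mathsf T}$ for
which, for every $i$, the entries in row $i$ of $\mathsf T$ are at least $i$.

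The \emph{Boltje-Maisch complex} $\widetilde C_*^\lambda$ is the complex of left
$\hecke$-modules with $C_{-1}^\lambda=(S^\lambda)^*$,
$C_0^\lambda=(M^\lambda)^*$ and, for $k\ge1$,
\[
 C_k^\lambda=\bigoplus_{\mu^1\triangleright\cdots\triangleright\mu^k
                         \triangleright\lambda}
 (M^{\mu^1})^*\otimes\Hom_\hecke^\wedge(M^{\mu^2},M^{\mu^1})\otimes\cdots
 \otimes\Hom_\hecke^\wedge(M^\lambda,M^{\mu^k}).
\]
The map $C_0^\lambda\to C_{-1}^\lambda$ is restriction. The other differentials
are given by \eqref{diff}, with composition as the product. (In \cite{BM12} the
tensor factors are written in the opposite order, which changes each
differential only by a sign.) We quote three known facts, for the ring $\Z$ and
the parameter $q=t$.
\begin{enumerate}
\item[(a)] There is an algebra isomorphism
$S\cong\bigoplus_{\mu,\nu}\Hom_\hecke(M^\nu,M^\mu)$ which takes $\xi^a$ to
$\varphi_{\mathsf T}$, where row $i$ of $\mathsf T$ has $a_{ij}$ entries equal to
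$j$ \cite[Theorem~3.2.5 and Corollary~3.2.6]{DD91}.
\item[(b)] If $\tau(h)$ is the coefficient of $T_1$ in $h\in\hecke$, then
$(h,h')\mapsto\tau(hh')$ is a symmetric perfect pairing on $\hecke$
\cite[Lemma~2.2 and Theorem~2.3]{DJ86}.
\item[(c)] The module $S^\lambda$ is a $\Z$-free $\Z$-direct summand of
$M^\lambda$, and $C_1^\lambda\to C_0^\lambda\to C_{-1}^\lambda\to0$ is exact
\cite[1.4, Theorems~4.2 and~4.4]{BM12}.
\end{enumerate}
Let $\omega=(1^r,0^{n-r})$. Then $M^\omega=\hecke$, so (a) identifies
$\xi_\omega S\xi_\omega$ with $\hecke$, over $\Z$ and hence over any $R$.

\begin{theorem}\label{specht}
For every commutative ring $R$, every unit $q\in R$ and every partition
$\lambda$ of $r$, the complex $\widetilde C_*^\lambda$ is isomorphic to
$\xi_\omega K_*^\lambda\to\xi_\omega W_\lambda\to0$. In particular it is exact.
\end{theorem}

\begin{proof}
The second complex is exact by Theorem~\ref{weyl}, since $\xi_\omega$ is an
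idempotent. Both complexes arise by base change from $\Z$. For $C_{-1}^\lambda$
this follows from the first assertion of (c), because the generator of
$S^\lambda$ is defined over $\Z$. So it suffices to construct the isomorphism
when $R=\Z$.

By (a) we may identify $\xi_\mu S^+\xi_\nu$ with
$\Hom_\hecke^\wedge(M^\nu,M^\mu)$, and $\xi_\omega S\xi_\mu$ with
$\Hom_\hecke(M^\mu,\hecke)$. For a right $\hecke$-module $M$, consider
\[
 \Hom_\hecke(M,\hecke)\to M^*,\qquad\psi\mapsto\tau\circ\psi.
\]
By (b) this is bijective: the preimage $\psi$ of $f\in M^*$ is determined by
$\tau(\psi(v)h)=f(vh)$ for $v\in M$ and $h\in\hecke$. It is a map of left
$\hecke$-modules, because $\tau(h\psi(v))=\tau(\psi(v)h)=\tau(\psi(vh))$. It is
also natural in $M$. Applying it to the first tensor factor therefore gives an
isomorphism of the two complexes in degrees $k\ge0$. In each complex the term of
degree $-1$ is the cokernel of the differential from degree $1$ to degree $0$, by
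Theorem~\ref{weyl} and (c). So the isomorphism extends to degree $-1$.
\end{proof}

\end{document}
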